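# Online TSP with Time Windows Below Twice the Diameter: The Competitive Ratio of Each Metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online TSP with time windows and unit service time, a server maximizes the number of requests served on time. Let $L$ be the minimum window length and $\Delta$ the diameter. Azar and Vardi found that the deterministic competitive ratio is unbounded for $L<\Delta/2$ and constant for $L>(2+\varepsilon)\Delta$. They left the range in between unclassified.

We determine the deterministic and the randomized ratio of every finite metric at every $L$, up to a factor $O(\varepsilon^{-2})$ and a change of $L$ by a factor $1-\varepsilon$ and one time unit. The factor $\varepsilon^{-2}$ is optimal. The deterministic ratio is given by an arc-peeling process. Between "unbounded" and "constant" it passes through regimes $\Theta(L^{1/k})$, and every integer $k\ge1$ occurs. The randomized ratio is given by a fractional covering number. We also give a necessary and sufficient condition, with no change of $L$, for a constant randomized ratio.

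## 1. The problem and previous work

Let $G=(X,d,V)$ consist of a finite metric space $(X,d)$ and a nonempty set $V\subseteq X$ of *sites*. The model of Azar and Vardi [1] is the case $V=X$. Points outside $V$ can represent places along a road where the server may turn around. Put
$$\Delta=\max_{u,v\in V}d(u,v),\qquad \mathrm{rad}=\min_{x\in X}\max_{v\in V}d(x,v).$$

Fix an integer *laxity* $L\ge1$. A request $a$ has a site $v_a$, an integer release time $r_a\ge1$ at which it is revealed, and an integer deadline $D_a\ge r_a+L$. The server starts at a given point at time $0$. It may wait, *hop* from $x$ to $y$ in time $d(x,y)$, or serve a request at its location in one time unit. Hops and services cannot be interrupted.

The service of $a$ must start in $[r_a,D_a]$. Thus, as in [1], a window of length $L$ holds $L+1$ services. If services must end by the deadline, replace $L$ by $L-1$.

An algorithm is *$c$-competitive* if $\mathrm{OPT}\le c\,\mathbb E[\mathrm{ALG}]+b$ on every finite input. Here OPT and ALG count served requests, and $b$ does not depend on the input. Let $\rho_{\rm det}(G,L)$ and $\rho_{\rm rand}(G,L)$ be the infimum of such $c$ over deterministic and randomized algorithms, respectively. The adversary is oblivious.

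**Previous results.** The best classification we know that applies to each metric separately is that of Azar and Vardi [1]:

- If $L<\Delta/2$, then $\rho_{\rm det}=\infty$.
- If $L>(2+\varepsilon)\Delta$, then $\rho_{\rm det}=O_\varepsilon(1)$. Their analysis is written out for $L>9\Delta$.
- If $L$ is large compared with the optimal tour length $\mathrm{TSP}$, they give the ratio as $1+\Theta(\sqrt{\mathrm{TSP}/L})$.

For $\Delta/2\le L\le(2+\varepsilon)\Delta$ they remark that the answer depends on the metric, but give no classification. Their bound for $L<\Delta/2$ does not apply to randomized algorithms.

Irani, Lu and Regan [5] treat windows of equal length and give deterministic upper and lower bounds as functions of the diameter. Gutiérrez, Krumke, Megow and Vredeveld [4] study the closely related whack-a-mole problem on the line and on the uniform metric. Chawla and Christou [3] prove a randomized lower bound of $n$ on certain $n$-point metrics with $L\le\Delta$, and then study algorithms with predictions.

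## 2. New results

### Deterministic algorithms

An *arc* is an ordered pair $(x,y)\in X\times X$, and its length is $d(x,y)$. Loops are included. Fix a real *horizon* $\ell>0$ and let $E_0=X\times X$. Given $E_j$, let $d_j$ be the shortest-path distance in the digraph $(X,E_j)$, with $d_j(x,x)=0$. Define
$$f_j(y)=\max_{v\in V}d_j(y,v),\qquad E_{j+1}=\{(x,y):\ d(x,y)+f_j(y)\le\ell\}.$$
A server that has just committed to an arc of $E_{j+1}$ can still reach any site within time $\ell$ using only arcs of $E_j$. We call this process *peeling*. Define
$$H_j=\{x:(x,x)\in E_j\},\qquad R_k=\max_{v\in V}d_{k-1}(v,H_k),$$
with $R_k=\infty$ if $H_k=\emptyset$. Our parameter is
$$\Phi(\ell)=\inf_{k\ge1}\,(1+\ell+R_k)^{1/k}.$$

**Theorem 1.** For every $G$, every $L$ and every $0<\varepsilon\le1/2$,
$$\tfrac1{32}\,\Phi(L+1)\ \le\ \rho_{\rm det}(G,L)\ \le\ 2000\,\varepsilon^{-2}\,\Phi\big((1-\varepsilon)L\big).$$

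The next theorem describes the resulting regimes.

**Theorem 2.**

(a) $\rho_{\rm det}=\infty$ if and only if $L<\mathrm{rad}$. If $\mathrm{rad}\le L\le\Delta$, then $(L+1)/2\le\rho_{\rm det}\le3L+3$.

(b) $\rho_{\rm det}=O(\varepsilon^{-2})$ if $(1-\varepsilon)L\ge\min\{2\Delta,\,3\,\mathrm{rad}\}$. The same holds if $V=X$, the metric comes from a graph with edge lengths at most $\delta$, and $(1-\varepsilon)L\ge\Delta+\delta$.

(c) Fix $G$ and $\beta>0$, and let $G_L$ be $G$ with distances multiplied by $L/\beta$. For all but finitely many $\beta$, as $L\to\infty$, the ratio $\rho_{\rm det}(G_L,L)$ is infinite, or $\Theta(1)$, or $\Theta(L^{1/k})$ for an integer $k\ge1$. The constants may depend on $G$ and $\beta$.

(d) For every $k\ge2$ and $L\ge22$ there is a metric on $k+2$ points, with $V=X$ and $L=\frac74\Delta$, for which $\rho_{\rm det}=\Theta(L^{1/k})$ with absolute constants.

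### Randomized algorithms

Let $h(x,v)=1-\frac{d(x,v)}{L+1}$ if $d(x,v)\le L$, and let $h(x,v)=0$ otherwise. With $\mu$ ranging over probability distributions on $X$, define
$$\frac1{\tau(\ell)}=\max_\mu\min_{v\in V}\Pr_{x\sim\mu}[d(x,v)\le\ell],\qquad \frac1\Gamma=\max_\mu\min_{v\in V}\mathbb E_{x\sim\mu}\,h(x,v).$$
Thus $\tau(\ell)$ is the fractional covering number of $V$ by balls of radius $\ell$.

**Theorem 3.** For every $G$, every $L$ and every $0<\varepsilon<1$,
$$\tau(L)\le\Gamma\le\rho_{\rm rand}(G,L)\le\min\big\{168\,\varepsilon^{-2}\,\tau((1-\varepsilon)L),\ \ 672\,\Gamma^2\big\}.$$

In particular, a family of pairs $(G,L)$ has bounded randomized ratio **if and only if** $\Gamma$ is bounded. If $X$ has bounded doubling dimension, then $\tau(L/2)=O(\tau(L))$, so $\rho_{\rm rand}=\Theta(\tau(L))$ for every $L$.

**Theorem 4.** For every integer $p\ge2$ there are $G$ with $V=X$, a laxity $L$, and $\varepsilon=\Theta(1/p)$ such that
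$$\Phi((1-\varepsilon)L)=\tau((1-\varepsilon)L)=1,\qquad \Gamma\le4p,\qquad \rho_{\rm det}\ge\rho_{\rm rand}\ge p^2/2.$$
So both factors $\varepsilon^{-2}$ above, and the exponent in $\Gamma^2$, are optimal.

**Remarks.**

- Peeling stabilizes within $|X|^2$ rounds, and $\tau$ and $\Gamma$ are given by linear programs. All three parameters can therefore be computed in polynomial time.
- The two sides of Theorem 1 can be far apart when $L$ is close to a point where $\Phi$ drops. We do not determine the deterministic ratio there more precisely.
- It is remarked without proof in [1] that the line has a constant ratio at $L=\Delta$. By Theorems 2(a) and 3, this holds for randomized algorithms but not for deterministic ones.

**Ideas used from earlier work.** The use of orienteering follows [1]. Abandoning a target only for one twice as valuable is a standard rule [5, 6], and geometrically increasing offers are standard in lower bounds for interval scheduling [6]. The main new ingredients are the peeling process and the matching between its levels and the numbers of requests worth pursuing.

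## 3. Preliminaries

**Lemma 5.** At any horizon $\ell$:

(i) $E_{j+1}\subseteq E_j$.

(ii) The head of every arc of $E_j$ lies in $H_j$.

(iii) If $H_{j+1}\ne\emptyset$, then $V\subseteq H_j$.

(iv) If $H_1\neq\emptyset$, then $R_1\le\ell$. If $H_2\ne\emptyset$, then $\Delta\le\ell$.

*Proof.* Part (i) follows by induction, since deleting arcs cannot decrease distances. Part (ii) is immediate from the definition. For (iii), take $x\in H_{j+1}\subseteq H_j$. Since $f_j(x)<\infty$, each site is $x$ or the head of an arc of $E_j$. For (iv), a point of $H_1$ is within distance $\ell$ of every site, and $H_2\ne\emptyset$ gives $V\subseteq H_1$. ∎

Call $\kappa=\sup\{j:H_j\ne\emptyset\}$ the *depth*. By Lemma 5, $R_j=0$ for $j<\kappa$ and $R_j=\infty$ for $j>\kappa$. Hence $\Phi=\infty$ if $\kappa=0$, and $\Phi=1$ if $\kappa=\infty$. Otherwise
$$\Phi(\ell)=\min\big\{(1+\ell)^{1/(\kappa-1)},\ (1+\ell+R_\kappa)^{1/\kappa}\big\},\tag{1}$$
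where the first term is omitted if $\kappa=1$.

### Conventions for upper bounds

Fix an optimal schedule. If it starts serving $a$ at time $t_a$, put $\alpha_a=\max\{r_a,\lceil t_a\rceil-L\}$. This is an integer, and
$$r_a\le\alpha_a\le t_a\le\alpha_a+L\le D_a.\tag{2}$$
Let $O$ be the set of requests served by this schedule that have $\alpha_a>\mathrm{diam}(X)$. Then $\mathrm{OPT}\le|O|+\mathrm{diam}(X)+L+1$, so it suffices to bound $|O|$. Each of our algorithms begins by hopping to a base point, which it reaches by time $\mathrm{diam}(X)$.

An *$s$-cluster* is a sequence $a_1,\dots,a_g$ of distinct requests with
$$\sum_{i<g}\big(1+d(v_{a_i},v_{a_{i+1}})\big)\le s.$$
It has size $g\le s+1$, and a server at $v_{a_1}$ can start all its services within time $s$. Requests whose times $t_a$ lie in a closed interval of length $s$ form an $s$-cluster.

We use one external result [2]. Given a finite metric, two endpoints and a length budget, one can find in polynomial time a path between the endpoints, within the budget, that visits at least a third as many points as the best such path.

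Apply this to a set $Q$ of requests, with distance $1+d(v_a,v_{a'})$ between distinct requests, and try all endpoints. We obtain a procedure $\mathrm{FIND}(Q,s)$ that returns an $s$-cluster in $Q$ of at least a third of the maximum size.

### Conventions for lower bounds

The *position* of the server at time $t$ is the endpoint of the last hop started strictly before $t$, or the starting point if there is no such hop. It does not depend on requests released at time $t$ or later.

A *batch* is a set of requests with a common site, a common release time $r$, and deadline $r+L$. A server that is free at that site at time $r$ can serve a whole batch of size at most $L+1$.

Our inputs are sequences of *episodes*. Each episode starts more than $\mathrm{diam}(X)+1$ time units after time $0$ and after all earlier deadlines. The offline server can therefore begin each episode at any point. To prove $\rho_{\rm det}\ge c$, it suffices to show that after any prefix we can append an episode whose offline gain is at least $1$ and at least $c$ times the online gain. Repeating this overcomes any additive constant.

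### Proof of Theorem 2(a)

If $L<\mathrm{rad}$, release one request at distance more than $L$ from the server's position. It cannot be served online, so $\rho_{\rm det}=\infty$.

If $L\ge\mathrm{rad}$, base the server at a point within distance $L$ of all sites. Whenever the server is free at the base and can reach a pending request in time, it serves one such request and returns. A trip lasts at most $2L+1$.

Suppose $a\in O$ is never served online. By (2), at time $\alpha_a$ the server is on a trip or starts one. So $t_a$ lies within time $3L+1$ after the start of a trip, and each trip accounts for at most $3L+2$ such requests. Hence
$$L\ge\mathrm{rad}\ \Longrightarrow\ \rho_{\rm det}\le3L+3.\tag{3}$$

Finally, let $L\le\Delta=d(u,v)$ with $u,v\in V$. Release one request at $u$. If the algorithm does not serve it, end the episode. If it starts serving it at time $t$, release a batch of size $L+1$ at $v$ at time $\lfloor t\rfloor+1$. The server cannot reach $v$ before time $t+1+L$, so it serves at most one request of the batch. The offline and online gains are $L+1$ and at most $2$. ∎

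## 4. The upper bound in Theorem 1

Put $\ell=(1-\varepsilon)L$ and $s=\varepsilon L/5$, so that $L=\ell+5s$. Peel at horizon $\ell$. We may assume $\Phi(\ell)<\infty$, which implies $\mathrm{rad}\le L$. If $s<1$, then (3) gives $\rho_{\rm det}\le6L<30/\varepsilon$, which suffices. So assume $s\ge1$.

Fix any $k$ with $R:=R_k<\infty$. Let $q=(L+R)^{1/k}$ and define the nonincreasing thresholds
$$\lambda_j=L/q^j\quad(0\le j<k),\qquad\lambda_k=0.$$
Note that $\lambda_{k-1}=qL/(L+R)\le q$. Therefore, for $1\le j\le k$ and any integer $g$,
$$g>\lambda_j\ \Longrightarrow\ \lambda_{j-1}\le qg.\tag{4}$$

### The algorithm

The server hops to a point of $H_k$. From then on it executes *steps* of three kinds, each associated with an arc.

- A *move* is a hop from $x$ to $y$. Its arc is $(x,y)$.
- A *wait* lasts one time unit at a point $x\in H_k$. Its arc is $(x,x)$.
- A *stop* serves an $s$-cluster starting at its first site $v$, and then hops back to $v$. It lasts at most $2s+1\le3s$. Its arc is $(v,v)$.

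A step with arc $(x,y)$ thus lasts at most $d(x,y)+3s$. Its *level* is the largest $j\le k$ with $(x,y)\in E_j$.

The server follows a *plan*, which initially is to wait forever. Suppose a step with arc $(x,y)$ and level $j$ ends at time $t$. Let $Q$ be the set of released, unserved requests with deadline at least
$$t-d(x,y)+\ell+s,$$
and compute $C=\mathrm{FIND}(Q,s)$. The algorithm *adopts* $C$ as its new *target* if both of the following hold:

1. $|C|>\lambda_j$.
2. If there is a current target $C'$ that has not yet been served, then $|C|>2|C'|$.

If it does not adopt $C$, it continues its plan. If it does, let $v$ be the first site of $C$, and replace the plan by the following one:

- Move from $y$ to $v$ along a shortest path in $E_{j-1}$. These are the *outbound* moves.
- Make a stop that serves $C$.
- Move from $v$ to $H_k$ along a shortest path in $E_{k-1}$. These are the *return* moves.
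- Wait forever.

**Feasibility.** Since $|C|\le s+1\le L=\lambda_0$, adoption implies $j\ge1$. By the definition of $E_j$, the outbound path has length at most $\ell-d(x,y)$. So unless $C$ is abandoned, all its services start by their deadlines. The return path has length at most $R$.

Every step lasts at most $L$. This is clear except for return moves. If $k\ge2$, these lie in $E_1$ and so have length at most $\ell$. If $k=1$, then $R\le\ell$ by Lemma 5(iv).

### Analysis

Let $S$ be the set of requests in $O$ that the algorithm never serves. Call the times $is$, for $i=1,2,\dots$, *ticks*. A step occupying $[t',t]$ *owns* the ticks in $(t',t]$. For an owned tick $is$, let $g_i$ be the size of the cluster computed at the end of the step that owns it.

Put $N=\lceil L/s\rceil+1\le6/\varepsilon$. An interval of length at most $L$ contains at most $N$ ticks.

**Claim A.** $|S|\le3N\sum_ig_i$.

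*Proof.* Let $S_i=\{a\in S:(i-1)s<\alpha_a\le is\}$, and suppose it is nonempty. Then $is>\mathrm{diam}(X)$, so some step $[t',t]$ owns the tick $is$. Let $(x,y)$ be its arc. By (2), each $a\in S_i$ is released by time $t$, and
$$D_a\ge\alpha_a+L>t'-s+L=t'+\ell+4s\ge t-d(x,y)+\ell+s.$$
So $S_i\subseteq Q$ at the end of this step.

The times $t_a$ for $a\in S_i$ lie in an interval of length $L+s$, which is covered by $N$ intervals of length $s$. Hence $S_i$ contains an $s$-cluster of size at least $|S_i|/N$, and $g_i\ge|S_i|/(3N)$. ∎

**Claim B.** $\sum_ig_i\le4Nq\sum_C|C|$, where $C$ ranges over all adopted targets.

*Proof.* A wait has level $k$ and $\lambda_k=0$. So a wait that ends without adoption has $g_i=0$ at its ticks. Every other step falls into one of the following classes for some target $C$. Let $j$ be the level of the step at which $C$ was adopted.

- *The step at whose end $C$ is adopted.* It owns at most $N$ ticks, each with $g_i=|C|$.
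- *Outbound moves and the stop of $C$ that end without adoption.* They lie in an interval of length at most $\ell+3s\le L$, so they own at most $N$ ticks. Their levels are at least $j-1$. For the stop this holds because $V\subseteq H_{k-1}$, by Lemma 5(iii). One of the two adoption conditions fails, so (4) gives $g_i\le\max\{\lambda_{j-1},2|C|\}\le2q|C|$.
- *Return moves of $C$ that end without adoption.* They own at most $R/s+1$ ticks. The target has been served, so condition 1 fails and $g_i\le\lambda_{k-1}$. Their total contribution is at most
$$\frac{R+s}{s}\cdot\frac{qL}{L+R}\le\frac{qL}{s}\le Nq.$$

Since $q\ge1$ and $|C|\ge1$, the three contributions sum to at most $4Nq|C|$. ∎

An abandoned target is followed by one more than twice as large, and target sizes are bounded. So each run of abandoned targets ends in a served target that is larger than all of them together. Served targets are disjoint, and hence $\sum_C|C|\le2\,\mathrm{ALG}$. The two claims now give
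$$|O|\le\mathrm{ALG}+|S|\le(1+24N^2q)\,\mathrm{ALG}\le865\,\varepsilon^{-2}q\,\mathrm{ALG}.$$
Since $L\le2\ell$, we have $q\le2(1+\ell+R_k)^{1/k}$. Taking the infimum over $k$ proves the upper bound. ∎

## 5. The lower bound in Theorem 1

Peel at horizon $\ell=L+1$ and write $\Phi=\Phi(\ell)$. Fix a deterministic algorithm. Say that it *uses* the arc $(x,y)$ at time $t$ if it starts that hop at time $t$, or if $x=y$ and the server is at $x$ at time $t$.

**Lemma 6.** Let $q\ge2$, $m\ge1$ and $j\ge1$ be integers with $mq^{j-1}\le\ell$. Suppose that on some input the algorithm uses an arc outside $E_j$ at time $t$. Then for some $0\le i<j$ we can add batches of sizes $m,mq,\dots,mq^i$, all released strictly after $t$, so that the algorithm serves no request of the last batch.

*Proof.* We use induction on $j$. Let $(x,y)\notin E_j$ be the arc. Some site $v$ satisfies
$$d(x,y)+d_{j-1}(y,v)>\ell.$$
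Add a batch of size $m$ at $v$, released at time $\lfloor t\rfloor+1$. The algorithm still uses $(x,y)$ at time $t$, and the deadline of the batch is at most $t+\ell$.

If the algorithm serves none of this batch, we are done. Otherwise it travels from $y$ to $v$ along a walk of length at most $\ell-d(x,y)$. This walk contains a hop outside $E_{j-1}$, started at some time $t'\ge t$. Since $E_0$ contains all arcs, $j\ge2$. Apply the induction hypothesis to the enlarged input, with $j-1$, $mq$ and $t'$ in place of $j$, $m$ and $t$. ∎

Trivially $\rho_{\rm det}\ge1$, so we may assume that the depth $k$ is finite. By Lemma 5(ii), $E_{k+1}=\emptyset$. Thus Lemma 6 applies with $j=k+1$ at any time when the server is at a point.

If $k=0$, it gives an episode consisting of one unserved request, so $\rho_{\rm det}=\infty$. Assume $k\ge1$ and put $R=R_k$.

### Case 1: $R\le2\ell$

Let $q=\lfloor\ell^{1/k}\rfloor$. If $q\ge2$, apply Lemma 6 with $m=1$ and $j=k+1$. The offline server serves the last batch, of size $q^i$. The algorithm serves at most $1+q+\dots+q^{i-1}\le q^i/(q-1)$ requests. Whether or not $q\ge2$, we get
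$$\rho_{\rm det}\ge\max\{1,\ \ell^{1/k}-2\}\ge\ell^{1/k}/3.$$
Since $\Phi\le(4\ell)^{1/k}\le4\ell^{1/k}$, it follows that $\rho_{\rm det}\ge\Phi/12$.

### Case 2: $2\ell<R\le\infty$

We lure the server to a site from which returning to $H_k$ within $E_{k-1}$ takes a long time. Then it either misses many small batches or exposes itself to Lemma 6.

By Lemma 5(iv), $k\ge2$ and $\Delta\le\ell$. We may assume $\Phi\ge4$. Put $q=\lfloor\Phi/2\rfloor\ge\max\{2,\Phi/4\}$. By (1), $\Phi^{k-1}\le2\ell$ and $\Phi^k\le2R$. Hence $q^{k-1}\le\ell$ and $q^k\le R$. Define the positive integers
$$m=\lfloor\ell/q^{k-1}\rfloor,\qquad n=\min\{q,\lfloor R/(2\ell)\rfloor\}.$$
They satisfy
$$nm\ge\min\Big\{q,\ \frac R{4\ell}\cdot\frac{\ell}{2q^{k-1}}\Big\}\ge\frac q8.\tag{5}$$

Begin the episode with one request at a site $u$ with $d_{k-1}(u,H_k)=R$. If the algorithm does not serve it, end the episode. Otherwise let its service start at time $t_0$. Call a hop *bad* if it starts after $t_0$ and lies outside $E_{k-1}$.

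For $i=1,\dots,n$ in turn, let $t_i=\lfloor t_0\rfloor+1+2\ell(i-1)$. If no bad hop has started strictly before $t_i$, we release a batch at time $t_i$ as follows.

Let $y$ be the position at time $t_i$. Arcs of $E_{k-1}\subseteq E_1$ have length at most $\ell$, so
$$d_{k-1}(u,y)\le t_i-t_0+\ell\le1+2\ell(n-1)+\ell<2\ell n\le R.$$
Thus $y\notin H_k$, and some site $v$ has $d_{k-1}(y,v)>\ell$. Release a batch of size $m$ at $v$. The algorithm cannot serve any request of this batch without first making a bad hop.

*Suppose the algorithm never makes a bad hop.* Then all $n$ batches are released, and the online gain is $1$. The offline server serves all $n$ batches, because they are released $2\ell$ apart and $m+\Delta\le2\ell$. By (5), the ratio of the gains is at least $q/8$.

*Suppose the first bad hop starts at time $t$.* Before $t$, the algorithm has served only the first request of the episode. No batch is released after $t$, and at most one of the batches has deadline at least $t$.

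Apply Lemma 6 with $j=k-1$ and initial size $mq$. This is allowed because $mq^{k-1}\le\ell$. Let $M\ge mq$ be the size of the last added batch. The offline gain is at least $M$, while the online gain is at most
$$1+(m+mq+\dots+M/q)\le1+2M/q\le3M/q.$$

In all cases the ratio of the gains is at least $q/8\ge\Phi/32$. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2(b)–(d)

**Part (b).** We may assume $\varepsilon\le1/2$. Suppose $F$ is a nonempty set of arcs such that, for each $(x,y)\in F$, every site can be reached from $y$ within $F$ in time $\ell-d(x,y)$. By induction, $F\subseteq E_j$ for all $j$. So the depth is infinite and $\Phi(\ell)=1$. We choose $F$ as follows.

- If $\ell\ge2\Delta$, take $F=V\times V$.
- If $\ell\ge3\,\mathrm{rad}$, take all arcs in both directions between the sites and a point attaining the radius.
- For a graph metric with $\ell\ge\Delta+\delta$, take the loops and both orientations of every edge.

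Now apply Theorem 1.

**Part (c).** The peeling of $G$ depends on the horizon only through comparisons with finitely many numbers. Each of these is the length of an arc plus the length of a simple path. If $\beta$ is none of them, the peeling is constant on $[(1-\varepsilon)\beta,(1+\varepsilon)\beta]$ for some $\varepsilon\in(0,1/2]$.

For $L\ge1/\varepsilon$, the peelings of $G_L$ at horizons $(1-\varepsilon)L$ and $L+1$ therefore both equal the peeling of $G$ at $\beta$. Each finite $R_k$ is $O(L)$ in $G_L$. So both sides of Theorem 1 are infinite if no $R_k$ is finite, and both are $\Theta(1)$ if every $R_k$ is finite. Otherwise both are $\Theta(L^{1/k})$, where $k$ is the largest index with $R_k<\infty$.

**Part (d).** Take the points $y_0,\dots,y_k,z$ with these distances:

- $d(y_0,y_1)=6$.
- $d(y_i,y_{i+1})=5$ for $1\le i<k$.
- All other distances from $y_k$ equal $4$.
- All remaining distances equal $3$.

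All nonzero distances lie in $[3,6]$, so this is a metric. Peel at a horizon $\ell\in[10,11)$, and call an arc *long* if its length is at least $5$.

We claim that for $1\le j\le k-1$, the set $E_j$ consists of all arcs except the long arcs with head in $\{y_0,\dots,y_j\}$. For $j=1$ this holds because $f_0=6$ at $y_0$ and $y_1$, and $f_0\le5$ elsewhere.

Suppose the claim holds for some $j\le k-2$. The points that have lost an outgoing arc are exactly $y_0,\dots,y_{j+1}$. The shortest replacement for a lost arc has length $6$ and can be routed through $z$. So $f_j=6$ on these points and $f_j\le5$ elsewhere. This gives the claim for $j+1$.

In $E_{k-1}$ the arc $(y_k,y_{k-1})$ is missing, and its shortest replacement has length $4+3$. So $f_{k-1}(y_k)=7$, while $f_{k-1}\le6$ elsewhere. Hence $H_k=X$ and $R_k=0$.

Since $4+7>\ell$, no arc of $E_k$ enters $y_k$ from another point. Therefore $H_{k+1}\subseteq\{y_k\}$ and $R_{k+1}=\infty$. By Lemma 5(iii), $H_{k+2}=\emptyset$. Thus $\Phi(\ell)=(1+\ell)^{1/k}$. The same formula holds after scaling the metric and the horizon by a common factor.

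Now multiply all distances by $L/10.5$, so that $L=\frac74\Delta$. For $\varepsilon=1/21$ and $L\ge22$, the horizons $(1-\varepsilon)L$ and $L+1$ both correspond to unscaled horizons in $[10,11)$. Theorem 1 gives $\rho_{\rm det}=\Theta(L^{1/k})$. ∎

## 7. Proof of Theorem 3

### Lower bound

Since $h(x,v)\le\mathbf 1[d(x,v)\le L]$, we have $\tau(L)\le\Gamma$.

By the minimax theorem, there is a distribution $\nu$ on $V$ with $\mathbb E_{v\sim\nu}h(x,v)\le1/\Gamma$ for every $x\in X$. Let each episode be one batch of size $L+1$, released at a fixed time at a site $v$ drawn independently from $\nu$. The offline server serves every request.

The online position $x$ at the release time is independent of $v$, and the algorithm serves at most $(L+1)h(x,v)$ requests of the batch. Its expected gain per episode is therefore at most $(L+1)/\Gamma$. Taking many episodes and averaging over inputs gives $\rho_{\rm rand}\ge\Gamma$.

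### Upper bounds

**Lemma 7.** For each $x\in X$ and $\eta\in(0,1]$ there is a randomized algorithm $A(x,\eta)$ such that on every input
$$\mathbb E[\mathrm{ALG}]\ge\frac{\eta^2}{168}\,\big|\{a\in O:h(x,v_a)\ge\eta\}\big|.$$

*Proof.* Let $s\ge0$ be the integer with $3s<\eta(L+1)\le3(s+1)$. Then $3s\le L$. If $h(x,v)\ge\eta$, then $d(x,v)\le L$ and $d(x,v)<L+1-3s$. Using the first bound when $s=0$ and the second when $s\ge1$, we get $d(x,v)\le L-2s$.

The algorithm is based at $x$ and chooses a uniformly random residue modulo $2L+1$. The integers $t\ge\mathrm{diam}(X)$ in that residue class are its *departure times*.

At departure time $t$, let $Q$ be the set of released, unserved requests $a$ with $d(x,v_a)\le L-2s$ and $D_a\ge t+L-s$. The server serves the cluster $\mathrm{FIND}(Q,s)$ and returns to $x$. All these services start by time $t+L-s$. The trip lasts at most $2(L-2s)+s+1\le2L+1$, so the server is back for the next departure.

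Let $O'=\{a\in O:h(x,v_a)\ge\eta\}$. Call $a\in O'$ *lucky* if some departure time lies in $\{\alpha_a,\dots,\alpha_a+s\}$. This has probability $(s+1)/(2L+1)\ge\eta/6$.

Fix the residue and a departure time $t$. Let $S_t$ be the set of requests $a\in O'$ with $t-s\le\alpha_a\le t$ that the algorithm never serves. By (2), $S_t\subseteq Q$, and the times $t_a$ for $a\in S_t$ lie in $[t-s,t+L]$.

Split $S_t$ greedily into $s$-clusters. Each cluster consists of the remaining request with the smallest $t_a$, together with all remaining requests whose times are at most $s$ later. The first times of consecutive clusters differ by at least $\max\{s,1\}\ge(s+1)/2$. So the number of clusters is at most
$$1+\frac{2(L+s)}{s+1}\le\frac{3(L+1)}{s+1}\le\frac9\eta.$$
The trip at time $t$ therefore serves at least $\eta|S_t|/27$ requests.

Every lucky request is served or belongs to some $S_t$. So the number of lucky requests is at most $(1+27/\eta)\mathrm{ALG}\le28\,\mathrm{ALG}/\eta$. Taking expectations proves the lemma. ∎

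For the first upper bound, draw $x$ from a distribution attaining $\tau((1-\varepsilon)L)$ and run $A(x,\varepsilon)$. If $d(x,v)\le(1-\varepsilon)L$, then $h(x,v)\ge\varepsilon$. By Lemma 7,
$$\mathbb E[\mathrm{ALG}]\ge\frac{\varepsilon^2\,|O|}{168\,\tau((1-\varepsilon)L)}.$$

For the second, put $\gamma=1/\Gamma\le1$ and draw $x$ from a distribution attaining $\Gamma$. Independently draw $\eta\in[\gamma/2,1]$ with density $\eta^{-2}/Z$, where $Z=2/\gamma-1$. Run $A(x,\eta)$. For every site $v$,
$$\mathbb E\big[\eta^2\,\mathbf 1[h(x,v)\ge\eta]\big]=\frac{\mathbb E\max\{0,\ h(x,v)-\gamma/2\}}{Z}\ge\frac{\gamma/2}{2/\gamma}=\frac{\gamma^2}4.$$
Lemma 7 gives $\mathbb E[\mathrm{ALG}]\ge|O|/(672\,\Gamma^2)$. ∎

## 8. Proof of Theorem 4

Let $K=4p^2$, $L=K+p$ and $B=2pKL$. Let $X=V$ be the set of words of length $K$ over the alphabet $[B]^p\times[p]$, with the Hamming distance. This is a graph metric with unit edges and diameter $K$.

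Put $\varepsilon=(p-1)/L=\Theta(1/p)$, so that $(1-\varepsilon)L=K+1$. Then $\tau(K+1)=1$, and $\Phi(K+1)=1$ by the proof of Theorem 2(b). Also $\Gamma\le(L+1)/(p+1)\le4p$.

For $\omega\in[B]^p$ and $c\in[p]$, let $v_{\omega,c}$ be the word whose first $p$ letters are $(\omega,c)$ and whose other letters are $(\omega,1)$. The $p$ sites $v_{\omega,1},\dots,v_{\omega,p}$ form *region* $\omega$. Distinct sites in one region are at distance $p$. Sites in different regions are at distance $K$.

**The episode.** Choose $\omega^*\in[B]^p$ uniformly at random. There are $p$ rounds, at times $t_i=t_1+(i-1)(p+1)$. In round $i$, release one request with deadline $t_i+L$ at every site of every region $\omega$ that agrees with $\omega^*$ in the first $i$ entries.

**Offline gain.** The offline server waits in region $\omega^*$ until time $t_p$. It then serves all $p^2$ requests of that region within time $2p^2$. This is feasible because $t_p+2p^2\le t_1+L$.

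**Online gain.** Fix the algorithm's random bits and all earlier episodes. Its position $x_i$ at time $t_i$ depends only on $\omega^*_1,\dots,\omega^*_{i-1}$. So with probability at most $K/B$ does $x_i$ contain a letter $(\omega,c)$ with $\omega_i=\omega_i^*$. The probability that this happens for some $i$ is at most $pK/B=1/(2L)$. In that event the online gain is at most $t_p+L-t_1+1\le2L$.

Suppose it happens for no $i$. Then $x_i$ is at distance $K$ from all sites requested in round $i$. So a service of a round-$i$ request can start only in $[t_i+K,\ t_i+K+p]$. All services of the episode thus start after $t_p$, within an interval of length $p^2-1+p<K$. Hence they all take place in one region.

Let $i$ be the latest round from which a request is served. This region is at distance $K$ from $x_i$, so no service starts before $t_i+K$. By then all earlier rounds have expired. So all served requests belong to round $i$, and they lie at distinct sites. Two such services would start at least $p+1$ apart, which is impossible in an interval of length $p$. The online gain is therefore at most $1$.

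The expected online gain per episode is thus at most $2$, against an offline gain of $p^2$. Independent repetition gives $\rho_{\rm rand}\ge p^2/2$. ∎
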